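# Functoriality of category $\mathcal O$ for finite-dimensional Hopf algebras over any field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khare compared the categories $\mathcal O$ of an algebra $A$ with triangular decomposition and of a skew group ring $A\rtimes\Gamma$. He worked over an algebraically closed field of characteristic zero, and for central characters he assumed $Z(A\rtimes\Gamma)\subseteq A$. We remove the hypotheses on the field and on the centre, and replace $\Gamma$ by a finite-dimensional Hopf algebra $K$. We determine the weights of each block of $A\#K$. In characteristic zero, the comparison of central characters holds for all $A$ exactly when $K$ is semisimple. We also replace Khare's sufficient conditions for finite length, enough projectives and a highest weight structure by necessary and sufficient ones.

## 1. Introduction

### 1.1. Previous results

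Let $A$ be a regular triangular algebra (RTA) over an algebraically closed field of characteristic zero, with a compatible action of a finite group $\Gamma$. Khare's main theorem [Kh1, Theorem 4.2] compares $A$, $A\rtimes\Gamma$ and tensor products of such algebras. It transfers complete reducibility, finite-dimensionality of simple modules, finite length, and four finiteness conditions (S1)–(S4).

The descent of (S4) from $A\rtimes\Gamma$ to $A$, and the implication (S4)$\Rightarrow$(S3), are proved there only when $Z(A\rtimes\Gamma)\subseteq A$. This hypothesis can fail even for faithful actions (Example 8.1).

The companion result [Kh1, Theorem 4.3] shows that (S1), (S2) and (S3) suffice, respectively, for finite length, enough projectives and a highest weight structure. These sufficient conditions and the tensor product statement were extended to more general root monoids in [Kh2].

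For a finite-dimensional algebra with a compatible action of a group of invertible order, Rodriguez Rasmussen [RR] proved that quasi-heredity passes to and from the skew group algebra. Highest weight theory for a single algebra with triangular decomposition is developed in [BT] and [BR, §F.2].

A Hopf action need not preserve $Z(A)$. The known integrality theorems over central invariants mostly assume a polynomial identity on $A$ or a special form of the Hopf algebra; see [Et] and the survey [Sk].

### 1.2. Setting

Let $k$ be any field. A *triangular algebra* is a graded algebra $A=\bigoplus_{n\in\mathbb Z}A_n$ satisfying (T1) and (T2) below.

**(T1)** There are graded subalgebras $B_-=\bigoplus_{n\le0}B_n$, $H\subseteq A_0$ and $B_+=\bigoplus_{n\ge0}B_n$, with $B_0=k$, $\dim B_n<\infty$ and $H$ commutative. Multiplication $B_-\otimes H\otimes B_+\to A$ is bijective, and $A^-=B_-H$ and $A^+=HB_+$ are subalgebras.

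Let $G=\operatorname{Hom}_{\rm alg}(H,k)$, assumed nonempty. A *weight module* is a module that is, over $H$, a direct sum of one-dimensional modules $k_\lambda$ with $\lambda\in G$. We write $\operatorname{wt}M$ for its set of weights.

**(T2)** There is a *height* function $d:G\to\mathbb Z$ such that each left $H$-module $A_n\otimes_Hk_\lambda$ is a weight module with all weights of height $d(\lambda)+n$. Each right $H$-module $k_\lambda\otimes_HA_n$ is also a weight module.

Every RTA of [Kh1] is triangular. It comes with a restriction map $\pi:G\to G_0$ and a free action on $G_0$ of a root lattice with a finite basis of simple roots, which orders $G_0$. Grade $A$ by the height of roots, and define $d$ by choosing a base point in each lattice orbit. Axiom (RTA7) gives the first half of (T2), and the anti-involution gives the second. We do not require an anti-involution in general.

Let $K$ be a Hopf algebra of dimension $N<\infty$. An *action* of $K$ on $A$ means a module algebra structure preserving $H$ and every $B_n$. Put
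$$R=A\#K,\qquad T=H\#K,\qquad I(\lambda)=T\otimes_Hk_\lambda .$$
The category $\mathcal O_R$ consists of the finitely generated weight $R$-modules with finite-dimensional weight spaces on which $B_+$ acts locally finitely.

Call the action *admissible* if every $I(\lambda)$ is a weight module. This condition is necessary for any comparison, since it says exactly that every weight occurs in $\mathcal O_R$. It is automatic for finite groups over any field, and for semisimple $K$ over an algebraically closed field of characteristic zero (Proposition 2.3).

For an admissible action, the *orbits* $K\lambda:=\operatorname{wt}I(\lambda)$ partition $G$. Write $KY=\bigcup_{\lambda\in Y}K\lambda$ for $Y\subseteq G$. Let $\mathcal C$ be the category of finite-dimensional weight $T$-modules, and let $\mathcal C_\lambda$ consist of those with weights in $K\lambda$. For $K=k\Gamma$, the functor $E\mapsto E_\lambda$ identifies $\mathcal C_\lambda$ with the finite-dimensional representations of the stabiliser $\Gamma_\lambda$.

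Let $X$ be the set of isomorphism classes of simple objects of $\mathcal C$, and let $P_x$ be the projective cover of $x\in X$. We say that $x$ *lies over* $\lambda$ if $\lambda\in\operatorname{wt}x$. Section 3 defines functors $\Delta,\nabla,L$ on $\mathcal C$, which give the Verma, dual Verma and simple modules. A subscript $A$ denotes the case $K=k$, where $X=G$.

*Linkage* is the equivalence relation on $X$ generated by: $x\sim y$ if $L(y)$ is a subquotient of $\Delta(P_x)$ or of $\nabla(x)$. Write $\operatorname{Lk}_R(x)$ for the class of $x$. Put
$$\mathfrak m_x=\operatorname{Ann}_{Z(R)}L(x),\qquad \operatorname{CC}_R(x)=\{y\in X:\mathfrak m_y=\mathfrak m_x\}.$$

Khare's conditions read as follows, with $\mathfrak b$ running over the linkage classes. The first two are defined when $A$ is an RTA. Section 7 checks that they agree with his.

- **(S1)** Each element of $\pi(\operatorname{wt}\mathfrak b)$ has only finitely many elements of $\pi(\operatorname{wt}\mathfrak b)$ below it.
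- **(S2)** Each $\pi(\operatorname{wt}\mathfrak b)$ is finite.
- **(S3)** Each $\mathfrak b$ is finite.
- **(S4)** Each $\operatorname{CC}_R(x)$ is finite.

### 1.3. Results

All actions in the following statements are admissible.

**Theorem A (transfer).** *Let $k$ and $K$ be arbitrary, and let $x$ lie over $\lambda$.*

1. *We have $\dim L(x)=\dim x\cdot\dim L_A(\lambda)$. The module $\Delta(x)$ has finite length if and only if $\Delta_A(\lambda)$ does. The module $L(x)$ has a projective cover in $\mathcal O_R$ if and only if $L_A(\lambda)$ has one in $\mathcal O_A$.*
2. *We have*
$$\operatorname{wt}\operatorname{Lk}_R(x)=K\operatorname{Lk}_A(\lambda)=\bigcup_{\mu\in K\lambda}\operatorname{Lk}_A(\mu),\tag{1}$$
*and $N^{-1}|\operatorname{Lk}_A(\lambda)|\le|\operatorname{Lk}_R(x)|\le N|\operatorname{Lk}_A(\lambda)|$.*
3. *Each of (S1), (S2), (S3), "$\mathcal O$ has finite length" and "$\mathcal O$ has enough projectives" holds for $R$ if and only if it holds for $A$.*
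4. *All finite-dimensional modules in $\mathcal O_R$ are semisimple if and only if the same holds in $\mathcal O_A$ and $\mathcal C_\mu$ is semisimple whenever $\dim L_A(\mu)<\infty$.*

**Theorem B (central characters).** *The following hold with no hypothesis on the centres.*

1. *$\operatorname{Lk}_R(x)\subseteq\operatorname{CC}_R(x)$. Hence (S4) implies (S3).*
2. *If $K$ is semisimple, (S4) for $A$ implies (S4) for $R$. If $K$ is cosemisimple, (S4) for $R$ implies (S4) for $A$.*
3. *Let $K$ be a group algebra over any field, or semisimple in characteristic zero. Then Theorem A(2) holds with $\operatorname{CC}$ in place of $\operatorname{Lk}$. In particular, (S4) holds for $R$ if and only if it holds for $A$.*
4. *In characteristic zero, every non-semisimple $K$ acts admissibly on an RTA $A$ such that $A$ satisfies (S4) and $A\#K$ does not.*

For the structure theorem, put
$$D_A(\lambda)=\{\mu:[\Delta_A(\lambda):L_A(\mu)]>0\},\qquad U_A(\lambda)=\{\mu:[\nabla_A(\mu):L_A(\lambda)]>0\}.$$
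By Lemma 2.4 we may take $d$ constant on orbits. We call a block *highest weight* if it has finite length, each $L(x)$ in it has a projective cover $P(x)$, and $\ker(P(x)\to\Delta(x))$ has a finite filtration by modules $\Delta(y)$ with $d(y)>d(x)$.

**Theorem C (structure).** *There is always a decomposition $\mathcal O_R=\bigoplus_{\mathfrak b}\mathcal O_{\mathfrak b}$ over the linkage classes. For each $\mathfrak b$:*

1. *$\mathcal O_{\mathfrak b}$ has finite length if and only if $D_A(\lambda)$ is finite for all $\lambda\in\operatorname{wt}\mathfrak b$.*
2. *$\mathcal O_{\mathfrak b}$ has enough projectives if and only if $U_A(\lambda)$ is finite for all $\lambda\in\operatorname{wt}\mathfrak b$. The projective covers then have Verma flags and satisfy the reciprocity law (7).*
3. *$\mathcal O_{\mathfrak b}$ is highest weight if and only if the conditions in (1) and (2) hold and every $x\in\mathfrak b$ is projective in $\mathcal C$.*
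4. *$\mathcal O_{\mathfrak b}$ is equivalent to the finite-dimensional modules over a finite-dimensional algebra if and only if $\mathfrak b$ is finite. This algebra is quasi-hereditary if every $x\in\mathfrak b$ is projective in $\mathcal C$, and has infinite global dimension otherwise.*

**Corollary D (the four setups).** *Let $K_i$ act on $A_i$ for $1\le i\le n$, and consider*
$$\{A_i\},\qquad\{A_i\#K_i\},\qquad \textstyle\bigotimes_iA_i,\qquad(\bigotimes_iA_i)\#(\bigotimes_iK_i).$$
*Each finiteness or existence property in Theorem A(1),(3) holds in one setup if and only if it holds in all four. The same is true:*

- *for (S4), if all $K_i$ are group algebras, or all are semisimple and cosemisimple;*
- *for complete reducibility, if all $K_i$ are semisimple and each $\mathcal O_{A_i}$ contains a nonzero finite-dimensional module.*

Theorems A and B are the main new results. Theorem B improves [Kh1] already for finite groups over $\mathbb C$. The proof of Theorem C adapts the truncated projectives of Rocha-Caridi and Wallach [RW]. Its criteria are strictly weaker than (S1)–(S3), even for $K=k$ (Example 8.3).

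We do not decide the transfer of (S4) for the remaining Hopf algebras in positive characteristic, and we do not treat the general root monoids of [Kh2].

## 2. Orbits and admissibility

We use Sweedler notation without summation signs. Basic facts on Hopf algebras are in [Mo]. For $u\in K$ and $a,b\in A$,
$$ua=(u_1\cdot a)u_2,\qquad au=u_2\,(S^{-1}(u_1)\cdot a),\qquad u\cdot a=u_1aS(u_2),\tag{2}$$
$$(u\cdot a)b=u_1\cdot\big(a\,(S(u_2)\cdot b)\big),\qquad b(u\cdot a)=u_2\cdot\big((S^{-1}(u_1)\cdot b)\,a\big).\tag{3}$$
By (2), $KV=VK\cong K\otimes V$ for every $K$-stable subspace $V\subseteq A$. Two further consequences of (2) will be used repeatedly:

- The annihilator in $H$ of a left or right $T$-module is $K$-stable.
- A $K$-stable ideal of $H$ contained in $\ker\lambda$ kills both $I(\lambda)$ and $I'(\lambda):=k_\lambda\otimes_HT$.

**Lemma 2.1.** *If $E\in\mathcal C$ and $\lambda\in\operatorname{wt}E$, then $I(\lambda)$ is a weight module and $\operatorname{wt}I(\lambda)\subseteq\operatorname{wt}E$. Equality holds if $E$ is simple.*

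*Proof.* The ideal $\operatorname{Ann}_HE=\bigcap_{\mu\in\operatorname{wt}E}\ker\mu$ is $K$-stable and lies in $\ker\lambda$, so it kills $I(\lambda)$. If $E$ is simple, it is a quotient of $I(\lambda)$. ∎

Suppose the action is admissible. Some composition factor of $I(\lambda)$ lies over $\lambda$, and every $x$ over $\lambda$ has $\operatorname{wt}x=K\lambda$. So the orbits partition $G$, and
$$x\text{ lies over }\lambda\iff[I(\lambda):x]>0.\tag{4}$$
Each orbit has at most $N$ elements, and between $1$ and $N$ elements of $X$ lie over it. The category $\mathcal C$ is the direct sum of the distinct $\mathcal C_\lambda$. Each $\mathcal C_\lambda$ is the category of finite-dimensional modules over the finite-dimensional algebra $(H/\operatorname{Ann}_HI(\lambda))\#K$.

If $K$ is semisimple, let $\Lambda\in K$ be the two-sided integral with $\varepsilon(\Lambda)=1$. If $K$ is cosemisimple, let $\varphi\in K^*$ be the two-sided integral with $\varphi(1)=1$, and define
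$$\Phi:R\to A,\qquad \Phi(ua)=\varphi(u)a .$$
This is an $A$-bimodule map, by (2) and the identity $u_1\varphi(u_2)=\varphi(u)1$.

For $K$ semisimple in characteristic zero we use the following results of Larson and Radford [LR, Ra]. The Hopf algebra $K$ is cosemisimple, $S^2=\mathrm{id}$, $S(\Lambda)=\Lambda$, $\Lambda_1\otimes\Lambda_2=\Lambda_2\otimes\Lambda_1$, and $\varphi(uw)=\varphi(wu)$. Moreover,
$$\operatorname{tr}F=N\varphi\big(S(\Lambda_2)F(\Lambda_1)\big)\qquad(F\in\operatorname{End}_kK).$$

**Lemma 2.2.** *Let $K$ be semisimple in characteristic zero, with basis $u^1,\dots,u^N$. For $r\in R$, write $ru^j=\sum_iu^ia_{ij}(r)$ with $a_{ij}(r)\in A$. Then $\sum_ia_{ii}(r)=N\,\Lambda\cdot\Phi(r)$.*

*Proof.* Take $r=ua$. For $w\in K$ we have $rw=uw_2\,(S(w_1)\cdot a)$. The trace formula gives
$$\sum_ia_{ii}(r)=N\varphi\big(S(\Lambda_3)u\Lambda_2\big)\,S(\Lambda_1)\cdot a=N\varphi(u)\,\Lambda\cdot a.\qquad∎$$

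**Proposition 2.3.** *An action is admissible if and only if every $\lambda\in G$ is a weight of some object of $\mathcal O_R$. It is admissible in each of these cases:*

1. *$K$ is a group algebra;*
2. *$K$ acts trivially on $H$;*
3. *$K$ is semisimple and $k$ is algebraically closed of characteristic zero.*

*Proof.* If $M\in\mathcal O_R$ and $0\ne v\in M_\lambda$, apply Lemma 2.1 to $Tv=Kv$. Conversely, for an admissible action, $\lambda$ is a weight of the module $\Delta(I(\lambda))$ of Section 3.

In cases (1) and (2), the vectors $u\otimes1$, with $u$ a group element or any basis element respectively, form a weight basis of $I(\lambda)$.

For (3) we use a trace argument in the spirit of Linchenko [Li]. By Lemma 2.2, the trace of $h\in H$ on $I(\lambda)$ is $N\lambda(\Lambda\cdot h)$. So the ideal of elements acting nilpotently on $I(\lambda)$ is
$$J=\{h\in H:\lambda(\Lambda\cdot(hh'))=0\text{ for all }h'\in H\}.$$
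By (3), $\Lambda\cdot((u\cdot h)h')=\Lambda\cdot(h\,(S(u)\cdot h'))$, so $J$ is $K$-stable. It lies in $\ker\lambda$, hence kills $I(\lambda)$. The image of $H$ in $\operatorname{End}I(\lambda)$ is therefore reduced, and so is a product of copies of $k$. ∎

From now on the action is admissible.

**Lemma 2.4.** *The height function can be chosen constant on orbits.*

*Proof.* By the two consequences of (2), $I(\lambda)$ and $I'(\lambda)$ have the same annihilator in $H$. So $I'(\lambda)$ is a weight module with set of weights $K\lambda$.

Suppose $k_\mu\otimes_HA_n\otimes_Hk_\lambda\ne0$. By (T2), $k_\mu$ is a summand of $A_n\otimes_Hk_\lambda$, and $k_\lambda$ is a summand of $k_\mu\otimes_HA_n$. We have $T\otimes_HA_n\cong KA_n=A_nK\cong A_n\otimes_HT$ as $H$-bimodules. Hence $I(\mu)$ is a summand of $A_n\otimes_HI(\lambda)$, and $I'(\lambda)$ is a summand of $I'(\mu)\otimes_HA_n$.

The first fact gives $d(K\mu)\subseteq d(K\lambda)+n$, and the second gives the reverse inclusion. Thus $\lambda\mapsto\max d(K\lambda)$ is again a height function. ∎

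Fix such a $d$. Every weight $R$-module is then graded by height: $M=\bigoplus_cM[c]$ and $R_nM[c]\subseteq M[c+n]$, where $R_n=A_nK$.

## 3. Restriction and induction

Let $\mathcal M$ be the abelian category of weight $R$-modules with $\dim\bigoplus_{j\ge c}M[j]<\infty$ for all $c$. Its finitely generated objects are exactly the objects of $\mathcal O_R$. For the nontrivial inclusion, let $M\in\mathcal O_R$ be generated by a finite-dimensional subspace $V$. Then $M=B_-(HB_+KV)$, and $HB_+KV$ is finite-dimensional.

Put $R^\pm=A^\pm K$. These graded subalgebras have degree-zero part $T$, and $R\cong B_-\otimes R^+\cong R^-\otimes B_+$. For $M\in\mathcal M$ let
$$M^+=\{m\in M:B_{>0}m=0\}.$$
This is the subspace killed by the ideal $R^+_{>0}=TB_{>0}$ of $R^+$, so it is a $T$-submodule. It contains the part of $M$ of greatest height.

Inflate $E\in\mathcal C$ to $R^\pm$ and define
$$\Delta(E)=R\otimes_{R^+}E,\qquad\nabla(E)=\{f\in\operatorname{Hom}_{R^-}(R,E):f(R_n)=0\text{ for }n\gg0\},$$
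where $(rf)(s)=f(sr)$. As vector spaces these are $B_-\otimes E$ and $\bigoplus_{n\ge0}\operatorname{Hom}_k(B_n,E)$, so both functors are exact. Since $f(b)=(bf)(1)$, we have $\nabla(E)^+=\operatorname{Hom}_k(B_0,E)=E$. Let $L(E)=RE=B_-E\subseteq\nabla(E)$.

These descriptions show that
$$\operatorname{Res}_A\Theta(E)\cong\bigoplus_\lambda\Theta_A(\lambda)^{\oplus\dim E_\lambda}\qquad(\Theta=\Delta,\nabla,L).\tag{5}$$
All these modules lie in $\mathcal M$ by (T2). For $\nabla$, note that $\nabla_A(\lambda)$ is the graded dual of $k_\lambda\otimes_{A^-}A$, a quotient of $k_\lambda\otimes_HA$.

For $x\in X$, every nonzero submodule of $\nabla(x)$ contains $x$, and no proper submodule of $\Delta(x)$ meets $x$. Hence $L(x)$ is the socle of $\nabla(x)$ and the unique simple quotient of $\Delta(x)$. Also $\operatorname{Hom}_R(\Delta(E),M)=\operatorname{Hom}_T(E,M^+)$ and $L(x)^+=x$. So the $L(x)$ are the distinct simple objects of $\mathcal M$, and $\operatorname{End}_RL(x)=\operatorname{End}_Tx$.

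For $M\in\mathcal M$ and $c\in\mathbb Z$, induction on $\dim\bigoplus_{j\ge c}M[j]$ gives a finite filtration of $M$ whose factors are simple or have all heights below $c$. As in [DGK], these filtrations define finite multiplicities $[M:L(x)]$, additive in exact sequences. The module $M$ has finite length exactly when finitely many of them are nonzero.

The functor $\operatorname{Ind}=R\otimes_A-$ is exact. As a $T$-module, $\operatorname{Ind}M=T\otimes_HM=K\otimes M$. So $\operatorname{Ind}$ maps $\mathcal M_A$ to $\mathcal M$ and preserves heights.

**Lemma 3.1.** *$\operatorname{Ind}\Theta_A(\lambda)\cong\Theta(I(\lambda))$ for $\Theta=\Delta,\nabla,L$.*

*Proof.* For $\Delta$ this is transitivity of induction.

We claim that $(\operatorname{Ind}M)^+=K\otimes M^+$. By (2), the coaction $u\otimes m\mapsto(u_1\otimes m)\otimes u_2$ commutes with $A$. So $(\operatorname{Ind}M)^+$ is both a $K$-submodule and a subcomodule of $K\otimes M$. By the fundamental theorem of Hopf modules [Mo, 1.9.4], applied to $K^{\rm op}$, it equals $K\otimes M'$ for a subspace $M'$. Intersecting with $1\otimes M$ gives $M'=M^+$.

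The projection of $\operatorname{Ind}\nabla_A(\lambda)$ onto its highest part $I(\lambda)$ is $R^-$-linear. It induces an $R$-map $\operatorname{Ind}\nabla_A(\lambda)\to\nabla(I(\lambda))$ that is the identity on $I(\lambda)$. By the claim, its kernel $Y$ has $Y^+=0$, so $Y=0$. Both sides have dimension $N\dim B_n$ in height $d(\lambda)-n$, so the map is an isomorphism. Passing to the submodules generated by $I(\lambda)$ gives the case $\Theta=L$. ∎

**Lemma 3.2.** *Let $\Theta\in\{\Delta,\nabla\}$, let $x$ lie over $\lambda$, and let $y$ lie over $\mu$.*

1. *If $[\Theta(x):L(y)]>0$, then $[\Theta_A(\lambda'):L_A(\mu)]>0$ for some $\lambda'\in K\lambda$, and $[\Theta_A(\lambda):L_A(\mu')]>0$ for some $\mu'\in K\mu$.*
2. *If $[\Theta_A(\lambda):L_A(\mu)]>0$, then $[\Theta(x):L(y')]>0$ for some $y'$ over $\mu$, and $[\Theta(x'):L(y)]>0$ for some $x'$ over $\lambda$.*

*Proof.* Compute $[\operatorname{Res}\Theta(x):L_A(\mu)]$ in two ways using (5), and $[\operatorname{Ind}\Theta_A(\lambda):L(y)]$ in two ways using Lemma 3.1:
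$$\sum_{\lambda'}\dim x_{\lambda'}\,[\Theta_A(\lambda'):L_A(\mu)]=\sum_{y'}[\Theta(x):L(y')]\dim y'_\mu,$$
$$\sum_{x'}[I(\lambda):x']\,[\Theta(x'):L(y)]=\sum_{\mu'}[\Theta_A(\lambda):L_A(\mu')]\,[I(\mu'):y].$$
All terms are nonnegative integers, so the four assertions follow from (4). ∎

Put $D(x)=\{y:[\Delta(x):L(y)]>0\}$ and $U(x)=\{y:[\nabla(y):L(x)]>0\}$. For $x$ over $\lambda$, Lemma 3.2 gives
$$\operatorname{wt}D(x)=K\,D_A(\lambda),\qquad\operatorname{wt}U(x)=K\,U_A(\lambda).\tag{6}$$
In particular, $D(x)$ is finite exactly when $D_A(\lambda)$ is, and likewise for $U$.

## 4. Projectives and the proof of Theorem C

Let $\mathcal M^{\le c}$ consist of the objects with all heights at most $c$. Put $n_x=\dim\operatorname{End}_Tx$. Since $\mathcal O_R$ need not be abelian, projectivity always means the lifting property for surjections.

**Proposition 4.1.** *For $c\ge d(x)$, the module $L(x)$ has a finitely generated projective cover $P^c(x)$ in $\mathcal M^{\le c}$. Every finitely generated object of $\mathcal M^{\le c}$ is a quotient of a finite sum of such covers. The module $P^c(x)$ has a finite filtration by modules $\Delta(P_y)$ with $d(y)\le c$, in which*
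$$(P^c(x):\Delta(P_y))\,n_y=[\nabla(y):L(x)]\,n_x.\tag{7}$$
*In particular, $P^{d(x)}(x)=\Delta(P_x)$.*

*Proof.* Put
$$W=(R^+/R^+_{>c-d(x)})\otimes_TP_x,\qquad Q=R\otimes_{R^+}W=B_-\otimes W .$$
The module $R^+\otimes_TP_x$ embeds in the weight module $R\otimes_TP_x=A\otimes_HP_x$. Its degree $j$ part is generated over $H$ by $B_j\otimes P_x$. Hence $W$ is a finite-dimensional weight module, and $Q\in\mathcal M^{\le c}$.

On $\mathcal M^{\le c}$ we have $\operatorname{Hom}_R(Q,-)=\operatorname{Hom}_T(P_x,-)$. So $Q$ is projective there, and finite sums of such modules surject onto every finitely generated object. Also $\operatorname{End}_RQ$ is finite-dimensional, so $Q$ is a finite direct sum of projectives with local endomorphism rings. Each summand has a unique maximal submodule and is the projective cover of its simple quotient. This proves the first two assertions. The filtrations of Section 3 then give
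$$\dim\operatorname{Hom}_R(P^c(x),M)=[M:L(x)]\,n_x\qquad(M\in\mathcal M^{\le c}).$$

The natural map $\Delta(Q[c])=B_-\otimes W[c]\to Q$ is injective, and this property passes to direct summands. So, with $E=P^c(x)[c]$, there is an exact sequence
$$0\to\Delta(E)\to P^c(x)\to P^{c-1}(x)\to0,\tag{8}$$
where the last term is zero if $c=d(x)$. Indeed, the cokernel is the largest quotient of $P^c(x)$ in $\mathcal M^{\le c-1}$.

For $E'\in\mathcal C$ of height $c$, adjunction gives $\operatorname{Hom}_T(E,E')=\operatorname{Hom}_R(P^c(x),\nabla(E'))$, which is exact in $E'$. Thus $E$ is projective in $\mathcal C$. Taking $E'=y$ shows that $P_y$ occurs in $E$ exactly $[\nabla(y):L(x)]\,n_x/n_y$ times. Induction on $c$ finishes the proof. ∎

**Corollary 4.2.** *$L(x)$ is a quotient of a projective object of $\mathcal O_R$ if and only if $U(x)$ is finite. In that case $P^c(x)$ is its projective cover for $c\gg0$.*

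*Proof.* If $U(x)$ is finite, the maps $P^c(x)\to P^{c-1}(x)$ in (8) are isomorphisms for large $c$. The stable module is projective in $\mathcal M^{\le c}$ for all large $c$, hence in $\mathcal O_R$.

Conversely, a projective $P$ mapping onto $L(x)$ maps onto every $P^c(x)$. By (7), the heights in $U(x)$ are bounded by those of $P$. Since each $P^c(x)$ has a finite filtration as in (7), $U(x)$ is finite. ∎

**Proof of Theorem C.** Let $\mathcal O_{\mathfrak b}$ consist of the objects whose simple subquotients are all indexed by $\mathfrak b$. By (7), $P^c(x)\in\mathcal O_{\operatorname{Lk}_R(x)}$. Hence every $M\in\mathcal O_R$ is a finite sum of submodules lying in distinct $\mathcal O_{\mathfrak b}$. Every nonzero module has a simple subquotient, so this sum is direct and there are no nonzero maps between distinct $\mathcal O_{\mathfrak b}$.

(1) Every object of $\mathcal O_{\mathfrak b}$ is a quotient of a module with a finite filtration by modules $\Delta(x)$, $x\in\mathfrak b$. The module $\Delta(x)$ has finite length exactly when $D(x)$ is finite. Now apply (6).

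(2) This follows from Proposition 4.1, Corollary 4.2 and (6).

(3) If $P_x=x$ for all $x\in\mathfrak b$, then (7) and (8) give the required filtration. Conversely, in a highest weight block, the largest quotient of $P(x)$ in $\mathcal M^{\le d(x)}$ is $\Delta(x)$. This quotient is also $P^{d(x)}(x)=\Delta(P_x)$, so $P_x=x$.

(4) A finite-dimensional algebra has finitely many simple modules. Conversely, if $\mathfrak b$ is finite, so are its subsets $D(x)$ and $U(x)$. Then $\mathcal O_{\mathfrak b}$ is a Hom-finite length category with a projective generator, which gives the algebra. If every $x\in\mathfrak b$ is projective in $\mathcal C$, the algebra is quasi-hereditary by part (3).

Finally, suppose the global dimension is finite, and take a finite projective resolution of $\Delta(x)$. All its terms, including $\Delta(x)$, are free over $B_-$, so it splits over $B_-$. Applying $M\mapsto M/B_{<0}M$ gives a finite projective resolution of $x$ in $\mathcal C$.

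The algebra $(H/\operatorname{Ann}_HI(\lambda))\#K$ is a Frobenius extension of a semisimple algebra, because smash products with finite-dimensional Hopf algebras are Frobenius extensions [KT, Theorem 1.7]. It is therefore self-injective, and $x$ is projective. ∎

## 5. Proof of Theorem A

(1) By Lemma 3.1 and (5),
$$N\dim L_A(\lambda)=\sum_{\mu\in K\lambda}\dim I(\lambda)_\mu\,\dim L_A(\mu).$$
The coefficients on the right are positive and sum to $N$. Choosing $\lambda$ in its orbit to minimise $\dim L_A(\lambda)\in\mathbb N\cup\{\infty\}$ shows that this dimension is constant on the orbit. The dimension formula now follows from (5). The other two assertions follow from (6) and Corollary 4.2.

(2) Let $W=\operatorname{wt}\operatorname{Lk}_R(x)$. It is a union of orbits, and by Lemma 3.2(2) it is a union of linkage classes of $A$. So it contains the other two sets in (1).

Let $Y$ be the set of $y\in X$ such that $\operatorname{wt}y$ meets $\operatorname{Lk}_A(\lambda)$. By Lemma 3.2(1), if $[\Theta(y):L(y')]>0$, then $y\in Y$ if and only if $y'\in Y$. Moreover, $\Delta(P_y)$ is filtered by modules $\Delta(y'')$ with $\operatorname{wt}y''=\operatorname{wt}y$. Hence $Y$ is a union of linkage classes. It contains $x$, so $W=K\operatorname{Lk}_A(\lambda)$.

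The same equality holds with $\lambda$ replaced by any $\nu\in W$. So $\operatorname{Lk}_A(\nu)$ meets $K\lambda$, which proves the second equality in (1).

If $W$ consists of $m$ orbits, then both $|\operatorname{Lk}_A(\lambda)|$ and $|\operatorname{Lk}_R(x)|$ lie between $m$ and $Nm$. This gives the bounds.

(3) The last two properties transfer by Theorem C(1),(2). By part (2), each $\operatorname{wt}\mathfrak b$ is a union of at most $N$ linkage classes of $A$, and every linkage class of $A$ occurs in such a union. This settles (S2), (S3) and the descent of (S1).

For the ascent of (S1), let $Y$ be the image under $\pi$ of a linkage class of $A$, and let $\beta\in G_0$ be arbitrary. The elements below $\beta$ form a copy of $\mathbb Z_{\le0}^r$, where $r$ is the number of simple roots. By Dickson's lemma, $\{\alpha\in Y:\alpha\le\beta\}$ has finitely many maximal elements, and every element lies below one of them. This set is therefore finite, by (S1) for $A$. The same then holds for a finite union of such sets $Y$.

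(4) Assume complete reducibility for $R$. If $M\in\mathcal O_A$ is finite-dimensional, then $\operatorname{Ind}M$ is semisimple. By (5), so is $\operatorname{Res}\operatorname{Ind}M$, and hence so is its submodule $1\otimes M$. If $\dim L_A(\mu)<\infty$ and $E\in\mathcal C_\mu$, then $L(E)$ is finite-dimensional by part (1) and (5). It is therefore semisimple, and so is $E=L(E)^+$.

Conversely, assume the two conditions and let $M\in\mathcal O_R$ be finite-dimensional. Then $\operatorname{Res}M$ is a sum of finite-dimensional modules $L_A(\mu)$. So $M=AM^+$, and $M^+$ is a sum of simple $T$-modules $y$. Since $\operatorname{Res}M$ is semisimple, each map $\Delta(y)\to M$ kills the maximal submodule of every summand $\Delta_A(\mu)$ in (5). It therefore factors through $L(y)$. Thus $M$ is a sum of simple modules. ∎

## 6. Central characters: proof of Theorem B

Let $v_\lambda$ be the generator of $\Delta_A(\lambda)$, and let $\chi_\lambda:Z(A)\to k$ be its central character.

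For $E\in\mathcal C_\lambda$, the centre $Z(R)$ preserves the highest part $E$ of $\Delta(E)$. Its action on $E$ is natural in $E$ and determines its action on $\Delta(E)$. For $E=x$, its image lies in the finite-dimensional division algebra $\operatorname{End}_Tx$, so $\mathfrak m_x$ is a maximal ideal.

Put $\mathfrak r_\lambda=\operatorname{Ann}_{Z(R)}I(\lambda)$. By (4), the maximal ideals containing $\mathfrak r_\lambda$ are exactly the $\mathfrak m_x$ with $x$ over $\lambda$.

### Proof of B(1)

The algebra $\operatorname{End}_TP_x$ is finite-dimensional and local, so the image of $Z(R)$ in it is local. Hence $\mathfrak m_y=\mathfrak m_x$ for every simple subquotient $L(y)$ of $\Delta(P_x)$.

If $z\in\mathfrak m_x$, the submodule $z\nabla(x)$ is zero in height $d(x)$, hence is zero. This gives the same conclusion for the subquotients of $\nabla(x)$. ∎

### Proof of B(2)

*Descent.* Let $K$ be cosemisimple. Since $\Phi$ is a bimodule map, $\Phi(Z(R))\subseteq Z(A)$. If $z\in\mathfrak r_\mu$, then $z(1\otimes v_\mu)=0$ in $K\otimes\Delta_A(\mu)$. Applying $\varphi\otimes\mathrm{id}$ gives $\chi_\mu(\Phi(z))=0$.

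So the linear form $\chi_\lambda\circ\Phi$ vanishes on $\sum_{\mu\in\operatorname{CC}_A(\lambda)}\mathfrak r_\mu$ and sends $1$ to $1$. This sum of ideals is therefore contained in a maximal ideal $\mathfrak m$. Over every $\mu\in\operatorname{CC}_A(\lambda)$ there is then some $y$ with $\mathfrak m_y=\mathfrak m$. If $R$ satisfies (S4), there are finitely many such $y$, so $\operatorname{CC}_A(\lambda)$ is finite.

*Ascent.* Let $K$ be semisimple. For $z\in Z(A)$ put $\Psi(z)=S(\Lambda_1)z\Lambda_2$; this is the averaging used in [CF]. It commutes with $K$, because $uS(\Lambda_1)\otimes\Lambda_2=S(\Lambda_1)\otimes\Lambda_2u$. It commutes with $a\in A$, because
$$a\Psi(z)=S(\Lambda_1)(\Lambda_2\cdot a)z\Lambda_3=S(\Lambda_1)z(\Lambda_2\cdot a)\Lambda_3=\Psi(z)a.$$
So $\Psi$ maps $Z(A)$ to $Z(R)$, and $\Psi(1)=1$.

Let $\mathfrak a_y=\operatorname{Ann}_{Z(A)}L(y)=\bigcap_{\mu\in\operatorname{wt}y}\ker\chi_\mu$. Then $\Psi(\mathfrak a_y)\subseteq\mathfrak m_y$. So $\Psi$ maps $\sum_{y\in\operatorname{CC}_R(x)}\mathfrak a_y$ into $\mathfrak m_x$, and this sum lies in a maximal ideal $\mathfrak n$ of $Z(A)$. Every $y\in\operatorname{CC}_R(x)$ then lies over some $\mu$ with $\ker\chi_\mu=\mathfrak n$. If $A$ satisfies (S4), there are finitely many such $\mu$, so $\operatorname{CC}_R(x)$ is finite. ∎

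### Proof of B(3)

Let $C$ be the centraliser of $A$ in $R$. It contains both $Z(A)$ and $Z(R)$. It commutes with $H$, so it preserves $I(\lambda)\subseteq\operatorname{Ind}\Delta_A(\lambda)$. Put $Z_0=Z(A)\cap A^K$, which lies in $Z(R)$ by (2).

**Lemma 6.1.** *Let $K$ be as in B(3). For every $z\in C$ there is a monic $p_z\in Z(A)[t]$ of degree $N$ such that*
$$\chi_\lambda(p_z)=\det\big(t-z\mid I(\lambda)\big)\quad\text{for all }\lambda\in G .$$
*If $z\in Z(A)$, one can take $p_z\in Z_0[t]$.*

*Proof.* First let $K=k\Gamma$. Write $z=\sum_\gamma z_\gamma$ with $z_\gamma\in A\gamma$. Each $z_\gamma$ lies in $C$. Hence
$$z_{hg^{-1}}(g\otimes v_\lambda)=m_{h,g}\,(h\otimes v_\lambda)$$
for scalars $m_{h,g}$, and $(m_{h,g})$ is the matrix of $z$ on $I(\lambda)$.

For $g_1,\dots,g_r\in\Gamma$, consider
$$w=g_1^{-1}\big(z_{g_1g_r^{-1}}\cdots z_{g_3g_2^{-1}}\,z_{g_2g_1^{-1}}\big)g_1 .$$
The product in parentheses lies in $A\cap C=Z(A)$, so $w\in Z(A)$. Applying $w$ to $1\otimes v_\lambda$ gives
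$$\chi_\lambda(w)=m_{g_1,g_r}\cdots m_{g_3,g_2}\,m_{g_2,g_1}.$$

Expand the principal minors of $(m_{h,g})$ and decompose permutations into cycles. This expresses each coefficient of the characteristic polynomial as a universal integer polynomial in such cyclic products. Substituting the elements $w$, which do not depend on $\lambda$, defines $p_z$. For $z\in Z(A)$ the result is $\prod_g(t-g\cdot z)\in Z_0[t]$.

Now let $K$ be semisimple in characteristic zero. We first check that $\Lambda\cdot Z(A)\subseteq Z_0$ (cf. [Co]). For $a\in Z(A)$ and $b\in A$, the identities (3), together with $S^2=\mathrm{id}$ and the cocommutativity of $\Lambda$, give
$$(\Lambda\cdot a)b=\Lambda_1\cdot\big(a\,(S(\Lambda_2)\cdot b)\big)=\Lambda_2\cdot\big((S^{-1}(\Lambda_1)\cdot b)\,a\big)=b(\Lambda\cdot a).$$
Also $\Lambda\cdot a$ is invariant, since $\Lambda$ is an integral.

Thus $\tau_j=N\Lambda\cdot\Phi(z^j)$ lies in $Z_0$ for every $z\in C$. By Lemma 2.2, $\chi_\lambda(\tau_j)=\operatorname{tr}(z^j\mid I(\lambda))$. Newton's identities produce $p_z\in Z_0[t]$ from $\tau_1,\dots,\tau_N$. ∎

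Let $x$ lie over $\lambda$. Suppose first that $\chi_\lambda=\chi_\mu$. By the lemma, an element of $Z(R)$ is nilpotent on $I(\lambda)$ exactly when it is nilpotent on $I(\mu)$. That is,
$$\bigcap_{x'\text{ over }\lambda}\mathfrak m_{x'}=\bigcap_{y\text{ over }\mu}\mathfrak m_y .$$
These are finite intersections of maximal ideals, so $\mathfrak m_y=\mathfrak m_x$ for some $y$ over $\mu$. Hence $\operatorname{wt}\operatorname{CC}_R(x)$ contains $K\operatorname{CC}_A(\lambda')$ for every $\lambda'\in K\lambda$.

Conversely, suppose $\mathfrak m_x=\mathfrak m_y$, with $y$ over $\mu$. The algebra $Z_0$ acts on $L(x)$ by $\chi_\lambda$ and on $L(y)$ by $\chi_\mu$, so these characters agree on $Z_0$. By the last sentence of the lemma, the same elements of $Z(A)$ are nilpotent on $I(\lambda)$ and on $I(\mu)$. By (5), this says
$$\bigcap_{\lambda'\in K\lambda}\ker\chi_{\lambda'}=\bigcap_{\mu'\in K\mu}\ker\chi_{\mu'} .$$
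So $\chi_\lambda=\chi_{\mu'}$ for some $\mu'\in K\mu$, and $\chi_\mu=\chi_{\lambda'}$ for some $\lambda'\in K\lambda$. We conclude that
$$\operatorname{wt}\operatorname{CC}_R(x)=K\operatorname{CC}_A(\lambda)=\bigcup_{\lambda'\in K\lambda}\operatorname{CC}_A(\lambda').$$
The bounds follow by counting orbits, as in Section 5. ∎

### Proof of B(4)

The construction extends Zhu's example [Zh] for the Sweedler algebra. Let $V=\ker\varepsilon$, a left ideal of $K$. Let
$$A=H=k[t]\oplus(k[t]\otimes V)$$
be the commutative algebra in which the second summand is an ideal of square zero. Define
$$u\cdot(p+q\otimes v)=\varepsilon(u)p+p'\otimes(u-\varepsilon(u))+q\otimes uv,$$
where $p'=dp/dt$.

This is a $K$-module structure, since $uw-\varepsilon(uw)=u(w-\varepsilon(w))+\varepsilon(w)(u-\varepsilon(u))$. The module algebra identity for two polynomials is the Leibniz rule. The other cases follow from the counit axiom and the square-zero relation.

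The algebra $A$ is an RTA with $B_\pm=k$. Its weights are $\lambda_a(p+w)=p(a)$ for $a\in k$, where $w\in k[t]\otimes V$. Their kernels are $K$-stable, so the action is admissible. Since $Z(A)=H$, the algebra $A$ satisfies (S4).

Suppose $p+w$ is invariant. Evaluating at $t=a$ shows that $p'(a)1+w(a)$ is a left integral of $K$, with counit $p'(a)$. As $K$ is not semisimple, Maschke's theorem [Mo, 2.2.1] gives $p'(a)=0$ for all $a$. So $p$ is constant.

An element $z\in Z(R)$ acts on the $R$-module $A$ as multiplication by the invariant $z\cdot1$. It therefore acts by one and the same scalar on all the simple quotients $A/\ker\lambda_a$. These are infinitely many distinct objects of $\mathcal O_R$, so (S4) fails for $R$. ∎

Tensoring $A$ with $U(\mathfrak{sl}_2)$ gives such examples with nonzero root lattice.

## 7. Tensor products and Khare's formulation

**Proof of Corollary D.** The algebra $A=\bigotimes A_i$ is triangular, with $G=\prod G_i$ and $d=\sum d_i$. The action of $\bigotimes K_i$ is admissible because $I(\lambda)=\bigotimes I(\lambda_i)$. If the $K_i$ are semisimple, so are all the categories $\mathcal C_\lambda$: the smash product of a semisimple algebra with a semisimple Hopf algebra is semisimple [CF]. By Theorems A and B, it remains to compare $\{A_i\}$ with $A$, as in [Kh1, Kh2].

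The definitions give $\Theta_A(\lambda)=\bigotimes\Theta_{A_i}(\lambda_i)$ for $\Theta=\Delta,\nabla,L$. Tensoring the filtrations of Section 3 shows that multiplicities multiply. Since $[\Theta_{A_i}(\lambda_i):L_{A_i}(\lambda_i)]=1$, one can change one coordinate at a time. So $D_A$, $U_A$ and $\operatorname{Lk}_A$ are the products of the corresponding sets for the factors. The same holds for $\operatorname{CC}_A$, because $Z(A)=\bigotimes Z(A_i)$. This settles every property except complete reducibility.

Assume complete reducibility for all $A_i$, and let $M\in\mathcal O_A$ be finite-dimensional. Since $\operatorname{End}L_{A_i}(\lambda_i)=k$, the image of each $A_i$ in $\operatorname{End}_kM$ is a product of matrix algebras over $k$. The image of $A$ is a quotient of their tensor product, so $M$ is semisimple.

Conversely, assume complete reducibility for $A$, and let $M\in\mathcal O_{A_i}$ be finite-dimensional. Tensor it with nonzero finite-dimensional modules over the other factors. The result is semisimple over $A$, hence over $A_i$, so $M$ is semisimple. ∎

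**Comparison with [Kh1].** In Khare's setting $\mathcal C$ is semisimple. The anti-involution gives $\dim B_n=\dim B_{-n}$ and a weight-preserving duality $F$ with $FL(x)=L(Fx)$. Every nonzero submodule of $F\Delta(x)$ meets its highest part $Fx$. So $F\Delta(x)$ embeds in $\nabla(Fx)$, and comparing graded dimensions gives an isomorphism.

Khare's set $S^3(x)$ is the equivalence class generated by Verma subquotients and by $F$. Hence
$$S^3(x)=\operatorname{Lk}_R(x)\cup\operatorname{Lk}_R(Fx).$$
By (1), the two classes on the right have the same weights. So our conditions (S1)–(S3) agree with his, and (S4) is the same by definition.

Finally, (S1) bounds the heights in each $D_A(\lambda)$, and (S2) bounds those in each $U_A(\lambda)$. These sets are then finite; for $U_A(\lambda)$ use (7). Thus Theorem C contains [Kh1, Theorem 4.3].

## 8. Examples

**8.1. Failure of the hypothesis on the centre.** Let $A=U(\mathfrak{osp}(1|2))$ over $\mathbb C$, with relations
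$$[h,e]=e,\qquad [h,f]=-f,\qquad ef+fe=h.$$
Let $\gamma$ fix $h$ and negate $e$ and $f$. The well-known element $\sigma=h-2fe+\frac12$ commutes with $h$ and anticommutes with $e$ and $f$. So $\sigma\gamma$ is central in $A\rtimes\langle\gamma\rangle$ and does not lie in $A$. Theorem B(3) nevertheless gives the weights of each central character class. These classes are finite, since $\chi_\lambda(\sigma^2)=(\lambda+\frac12)^2$.

**8.2. Modular wreath products.** Let $\operatorname{char}k=p>0$, and let $q\in k^\times$ not be a root of unity. The Casimir element gives (S4) for $U_q(\mathfrak{sl}_2)$. By Corollary D, $U_q(\mathfrak{sl}_2)^{\otimes n}\rtimes S_n$ satisfies (S4) for every $n$. All blocks of its category $\mathcal O$ are therefore module categories of finite-dimensional algebras. By Theorem C(4), these algebras are all quasi-hereditary exactly when $p>n$.

**8.3. The conditions (S) are not necessary.** In characteristic zero, take the $\mathfrak{gl}(1|1)$-type RTA with relations
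$$[h,e]=e,\qquad [h,f]=-f,\qquad e^2=f^2=ef+fe=0.$$
Here $D_A(\lambda)=\{\lambda,\lambda-1\}$ and $U_A(\lambda)=\{\lambda,\lambda+1\}$, so every block is highest weight by Theorem C. But $\operatorname{Lk}_A(\lambda)=\lambda+\mathbb Z$, so all of (S1)–(S4) fail.

**8.4. Every Hopf algebra occurs.** In characteristic zero, let $V$ be a faithful finite-dimensional $K$-module. Let $A$ be generated by $h$, $V$ and $V^*$, subject to
$$[h,v]=-v,\qquad[h,\xi]=\xi,\qquad\xi v=\xi(v)h\qquad(v\in V,\ \xi\in V^*).$$
The only overlaps, $\xi hv$, are resolvable. So by the diamond lemma $A$ is an RTA, with $H=k[h]$ and with $B_-$, $B_+$ the tensor algebras of $V$, $V^*$. Evaluation $V^*\otimes V\to k$ is $K$-linear, so $K$ acts faithfully on $A$, fixing $h$. The action is admissible by Proposition 2.3(2).

## References

- [BT] G. Bellamy, U. Thiel, *Highest weight theory for finite-dimensional graded algebras with triangular decomposition*, Adv. Math. 330 (2018); arXiv:1705.08024.
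- [BR] C. Bonnafé, R. Rouquier, *Cherednik algebras and Calogero–Moser cells*, arXiv:1708.09764.
- [Co] M. Cohen, *Smash products, inner actions and quotient rings*, Pacific J. Math. 125 (1986).
- [CF] M. Cohen, D. Fishman, *Hopf algebra actions*, J. Algebra 100 (1986).
- [DGK] V. Deodhar, O. Gabber, V. Kac, *Structure of some categories of representations of infinite-dimensional Lie algebras*, Adv. Math. 45 (1982).
- [Et] P. Etingof, *Galois bimodules and integrality of PI comodule algebras over invariants*, J. Noncommut. Geom. 9 (2015), 567–602.
- [Kh1] A. Khare, *Functoriality of the BGG category $\mathcal O$*, Comm. Algebra 37 (2009); arXiv:0811.2073.
- [Kh2] A. Khare, *Axiomatic framework for the BGG category $\mathcal O$*, arXiv:1502.06706.
- [KT] H. F. Kreimer, M. Takeuchi, *Hopf algebras and Galois extensions of an algebra*, Indiana Univ. Math. J. 30 (1981).
- [LR] R. G. Larson, D. E. Radford, *Finite-dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple*, J. Algebra 117 (1988); *Semisimple cosemisimple Hopf algebras*, Amer. J. Math. 110 (1988).
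- [Li] V. Linchenko, *Nilpotent subsets of Hopf module algebras*, in: Groups, Rings, Lie and Hopf Algebras, Kluwer, 2003.
- [Mo] S. Montgomery, *Hopf Algebras and Their Actions on Rings*, CBMS 82, AMS, 1993.
- [Ra] D. E. Radford, *The trace function and Hopf algebras*, J. Algebra 163 (1994).
- [RR] A. Rodriguez Rasmussen, *Quasi-hereditary skew group algebras*, arXiv:2305.06825.
- [RW] A. Rocha-Caridi, N. Wallach, *Projective modules over graded Lie algebras I*, Math. Z. 180 (1982).
- [Sk] S. Skryabin, *Subrings of invariants for actions of finite dimensional Hopf algebras*, arXiv:1903.06358.
- [Zh] S. Zhu, *Integrality of module algebras over its invariants*, J. Algebra 180 (1996).
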